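\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\bom}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Location and uniqueness of peak solutions]
{Location and uniqueness of peak solutions\\ to the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study peak solutions of the Neumann problem for
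$$-\eps^p\Delta_p u=u^{q-1}-u^{p-1}$$
in a smooth bounded domain, for every $p\in(1,\infty)$, $p\ne2$, and every subcritical $q>p$. We prove that each peak contains exactly one local maximum point, and that for a boundary peak this point lies on the boundary. In particular, the theorem of Ni and Takagi on least energy solutions holds for the $p$-Laplacian. We also prove that the ground state is nondegenerate and that the Liapunov--Schmidt reduction is valid. It follows that any finite set of nondegenerate critical points of the mean curvature carries exactly one solution with one boundary peak near each point.
\end{abstract}

\maketitle

\section{Introduction}

Two facts underlie the theory of peak solutions to semilinear elliptic equations. A rescaled peak converges to the ground state in $C^2$, so that its maximum point is unique. And the linearized operator at the ground state is invertible modulo translations, so that the equation reduces to a finite dimensional one. In this paper we find replacements for both facts for the $p$-Laplacian $\Delta_pu=\dv(|Du|^{p-2}Du)$.

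We consider the problem
\begin{equation}\label{NP}
\begin{split}
-\eps^p\Delta_pu&=u^{q-1}-u^{p-1},\quad u>0\quad\text{in }\Om,\\
u_\nu&=0\quad\text{on }\pom,
\end{split}
\end{equation}
in a smooth bounded domain $\Om\subset\R^n$, $n\ge2$. Here $1<p<q$, and $q<\frac{np}{n-p}$ if $p<n$. A \emph{least energy solution} is a solution which minimizes
$$
\I(u)=\frac{\eps^{-n}\int_\Om(\eps^p|Du|^p+|u|^p)}{(\eps^{-n}\int_\Om|u|^q)^{p/q}} .
$$
We write $p'=\frac p{p-1}$, and $H$ for the mean curvature of $\pom$, equal to $1$ on the unit sphere.

For $p=2$ the picture is classical. Following \cite{LNT}, Ni and Takagi \cite{NT91,NT93} showed that for small $\eps$ a least energy solution has a single local maximum point, that this point is on $\pom$, and that it approaches the maximum set of $H$. Wei proved the existence \cite{W97} and the uniqueness \cite{W01} of a boundary peak at a nondegenerate critical point of $H$. Solutions with several peaks were constructed by the Liapunov--Schmidt reduction in \cite{GW,GWW} and many other papers.

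Much less is known for $p\ne2$. For $2\le p<n$, Li and Zhao \cite{LZ} proved that the local maximum points of a least energy solution are within $o(\eps)$ of each other and of $\pom$, and that they approach the maximum set of $H$. Wang and Zhang \cite{WZ} introduced a minimax method to obtain solutions with $k$ interior and $l$ boundary peaks. They point out two open questions. Must a local maximum point near $\pom$ lie on $\pom$, at least for the least energy solution? Can the Liapunov--Schmidt reduction be applied to \eqref{NP}? We answer both in the affirmative. From now on $p\neq2$.

A \emph{ground state} is a positive, radial, nonincreasing solution of
\begin{equation}\label{GS}
-\Delta_pw=w^{q-1}-w^{p-1}\quad\text{in }\R^n
\end{equation}
which minimizes $\J(u)=\int(|Du|^p+|u|^p)/(\int|u|^q)^{p/q}$ in $W^{1,p}(\R^n)$. It exists by symmetrization, and it is unique when $p<n$ \cite{ST}. Its uniqueness is used only in parts (ii) and (iii) of Corollary \ref{C1}. We fix a ground state $w$.

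\begin{definition}\label{D1}
For $x_1,\dots,x_k\in\Om$ and $x_{k+1},\dots,x_{k+l}\in\pom$, put
$$
R=\eps^{-1}\min\big\{1,\ |x_i-x_j|\ (i\ne j),\ \dist(x_i,\pom)\ (i\le k)\big\}.
$$
A solution $u$ of \eqref{NP} is a $\delta$-peak solution, with peaks $x_i$, if $R\ge1/\delta$ and
$$
\Big\|u-\sum_{i=1}^{k+l}w\Big(\frac{\cdot-x_i}\eps\Big)\Big\|_{L^\infty(\Om)}\le\delta .
$$
A peak family is a family of such solutions, possibly defined only along a sequence $\eps\to0$, with $k,l$ fixed and $\delta\to0$.
\end{definition}

\begin{theorem}\label{T1}
Given $k,l\ge0$ with $k+l\ge1$, there are $\delta,c>0$ such that every $\delta$-peak solution has exactly $k+l$ local maximum points $z_1,\dots,z_{k+l}$ in $\bom$. They satisfy $|z_i-x_i|<\eps$ and
$$
z_{k+1},\dots,z_{k+l}\in\pom .
$$
Moreover $u(z_i)-u(x)\ge c\,(|x-z_i|/\eps)^{\max\{2,p'\}}$ for $x\in\bom$ with $|x-z_i|\le\eps$.
\end{theorem}

\begin{theorem}\label{T2}
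Let $Q_1,\dots,Q_l$ be distinct points of $\pom$.
\begin{itemize}
\item[(i)] If there is a peak family with $k=0$ whose peaks converge to $Q_1,\dots,Q_l$, then each $Q_j$ is a critical point of $H$.
\item[(ii)] If each $Q_j$ is a nondegenerate critical point of $H$, then such a family exists for all small $\eps$, and any other such family coincides with it for small $\eps$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
The following statements hold for all small $\eps$.
\begin{itemize}
\item[(i)] Every least energy solution has exactly one local maximum point $z_\eps$ in $\bom$. It lies on $\pom$, and $H(z_\eps)\to\max H$.
\item[(ii)] Let $p<n$. If $H$ attains its maximum at only one point, and this point is nondegenerate, then the least energy solution is unique.
\item[(iii)] Let $p<n$, and let $H$ be a Morse function with $N$ critical points. Then, for some $\eta>0$ independent of $\eps$, problem \eqref{NP} has exactly $N$ solutions with $\I(u)\le(1+\eta)\inf\I$.
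\end{itemize}
\end{corollary}

The $C^2$ argument of Ni and Takagi is not available for Theorem \ref{T1}. Indeed $w(0)-w(x)$ is of order $|x|^{p'}$, so $w\notin C^2$ if $p>2$ and $D^2w(0)=0$ if $p<2$. We replace it by Theorem \ref{T3}, which says that the uniqueness of the critical point persists under H\"older perturbations of the coefficients. The closest earlier results that we know are two dimensional and have constant coefficients: \cite{BMS,GMSW} on critical points in convex domains, and the work of Daskalopoulos and Savin \cite{DS} discussed in \S\ref{S3.2}.

Theorem \ref{T2} rests on the nondegeneracy of $w$ (Theorem \ref{T4}) and on a reduction for any number of interior and boundary peaks (Theorem \ref{T5}). Nondegeneracy results for the $p$-Laplacian are known for radial problems in a ball \cite{AP} and for the critical bubble \cite{PV}. Our proof adapts the semilinear argument of \cite{CGNT}. Nondegeneracy does not by itself give an implicit function theorem, because the linearized operator degenerates or blows up on the critical set, and this set moves with the solution. We instead estimate the difference of two solutions in a norm which depends on both, and obtain existence from the invariance of domain. Normalized differences were used for the $p$-Laplacian by Brasco and Lindgren \cite{BL}, and weighted Poincar\'e inequalities derived from the equation go back to Damascelli and Sciunzi \cite{DaS}.

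Section \ref{S2} collects basic facts on peak solutions. Theorem \ref{T1} is proved in Section \ref{S3}. The reduction is carried out in Section \ref{S4}. In Section \ref{S5} we deduce Theorem \ref{T2} and Corollary \ref{C1}.

\section{Peak solutions}\label{S2}

\subsection{Notation and regularity}\label{S2.1}

Put $f(u)=u_+^{q-1}-|u|^{p-2}u$. For a Riemannian metric $g$ and $s\in[0,1]$, let
$$
A_g(\xi)=\sqrt g\,|\xi|_g^{p-2}g^{-1}\xi,\qquad F_s(\xi)=\tfrac1p(s^2+|\xi|^2)^{p/2},
$$
where $\sqrt g=(\det g)^{1/2}$ and $|\xi|_g^2=g^{-1}\xi\cdot\xi$. All our metrics are close to the identity matrix $I$. With $\omega=(s+|\xi|+|\xi'|)^{p-2}$ one has
\begin{equation}\label{mon}
\begin{split}
(DF_s(\xi)-DF_s(\xi'))\cdot(\xi-\xi')&\ge c\,\omega|\xi-\xi'|^2,\\
|DF_s(\xi)-DF_s(\xi')|&\le C\omega|\xi-\xi'| .
\end{split}
\end{equation}
The same holds for $A_g$, with $s=0$. We use two standard results.

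\begin{itemize}
\item[(R)] Let $u$ be a bounded weak solution of $\dv A_g(Du)=h$, with $g\in C^{0,\alpha}$ and $h\in L^\infty$, or of $\dv DF_s(Du)=1$. Then $u$ satisfies local $C^{1,\gamma}$ estimates for some $\gamma>0$, uniformly in $s$. They hold up to a smooth boundary, under the natural boundary condition or with Dirichlet data having H\"older continuous gradient \cite{DB,To,Li}.
\item[(H)] A continuous nonnegative weak solution of $\dv A_g(Du)\le Cu^{p-1}$ in a ball is either positive or identically zero. This follows from the weak Harnack inequality \cite{Tr}.
\end{itemize}

We work in $\Om^\eps=\Om/\eps$ with $v(y)=u(\eps y)$, so that $-\Delta_pv=f(v)$. For peaks $x_i$ we write
$$
y_i=x_i/\eps,\qquad W=\sum_iw(\cdot-y_i),\qquad d(y)=\min_i|y-y_i| .
$$
Limits \emph{near a peak} are taken in coordinates centred at $y_i$. At a boundary point we use Fermi coordinates, in which $y_n$ is the distance to $\partial\Om^\eps$ and the Euclidean metric is $g=dy_n^2+\sum_{a,b<n}g_{ab}\,dy_ady_b$, with $g(0)=I$. Extend $g$ and $v$ evenly in $y_n$. On any fixed ball we then have $\|g-I\|_{C^{0,1}}=O(\eps)$ and
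\begin{equation}\label{refl}
-\dv A_g(Dv)=\sqrt g\,f(v).
\end{equation}

\subsection{The ground state}

Let $e=\frac1p|Dw|^p+\frac1pw^p-\frac1qw^q$ be the energy density of $w=w(r)$.

\begin{lemma}\label{L2.1}
We have $w(0)>1$ and $w'<0$ for $r>0$. As $r\to0$,
\begin{equation}\label{w0}
|w'|^{p-1}=\big(f(w(0))/n+o(1)\big)\,r,\qquad |w''|\le Cr^{p'-2}.
\end{equation}
As $r\to\infty$, $-w'/w\to(p-1)^{-1/p}$ and $|w''|\le Cw$. Moreover
\begin{equation}\label{kappa}
\kappa_0:=\frac12\int_{\R^{n-1}}e(|y'|)\,|y'|^2dy'>0 .
\end{equation}
Every positive solution of \eqref{GS} which minimizes $\J$ is a translate of a ground state.
\end{lemma}

\begin{proof}
The function $\mathcal E=|w'|^p-e$ satisfies $\mathcal E'=-\frac{n-1}r|w'|^p$. It is integrable on $\R^n$, so $\mathcal E\ge0$. Hence $w^{q-p}\ge q/p$ wherever $w'=0$. Since $w$ is nonincreasing and $r^{n-1}|w'|^{p-1}=\int_0^rt^{n-1}f(w)\,dt$, we obtain $w(0)>1$, $w'<0$ and \eqref{w0}.

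The positive function $z=(-w'/w)^{p-1}$ solves
$$z'=(p-1)z^{p'}-1-\frac{n-1}rz+w^{q-p}.$$
It can neither blow up nor vanish at a finite $r$, so $z\to(p-1)^{-1/p'}$. The bound on $w''$ follows from the equation. Integration by parts gives $\int_0^\infty\mathcal Er^n=\frac{n-1}{n+1}\int_0^\infty|w'|^pr^n$. Thus $\int_0^\infty er^n=\frac2{n+1}\int_0^\infty|w'|^pr^n$, which is \eqref{kappa}.

Finally, the symmetric rearrangement of a minimizing solution is a ground state, so its gradient vanishes only at the origin. The last assertion follows from the equality case in the P\'olya--Szeg\H o inequality \cite{BZ}.
\end{proof}

\subsection{Solutions of low energy}

The next lemma is the usual blow-up argument, cf.\ \cite{NT91,LZ}.

\begin{lemma}\label{L2.2}
Let $u_\eps$ be solutions with $\I(u_\eps)\le(1+o(1))\inf\I$. Along a subsequence they form a peak family with $k=0$, $l=1$, for some ground state $w$. Also $\inf\I\to(\frac12\int w^q)^{1-p/q}$.
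\end{lemma}

\begin{proof}
For a solution, $\int(|Dv|^p+v^p)=\int v^q$ and $\I(u)=(\int v^q)^{1-p/q}$. Using as a competitor a ground state centred on the boundary, we get $\int_{\Om^\eps}v^q\le\frac12\int w^q+o(1)$. Since $q$ is subcritical, Moser iteration bounds $v$ uniformly, and (R) bounds it in $C^{1,\gamma}$. Also $\max v\ge1$, because $\int f(v)=0$.

Centre the coordinates at a maximum point. A subsequence converges to a nontrivial solution in $\R^n$, or in a half space with the Neumann condition. Every nontrivial nonnegative $W^{1,p}$ solution of \eqref{GS} has $L^q$ mass at least $\int w^q$, with equality only for minimizers of $\J$. So the second case occurs, and the even extension of the limit minimizes $\J$. By Lemma \ref{L2.1} it is a ground state centred on the hyperplane. The limit carries all the $L^q$ mass, so by the gradient bound $v$ is uniformly small far from the centre.
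\end{proof}

\section{Local maximum points}\label{S3}

\subsection{A local theorem}

The function $P(x)=\frac1{p'}n^{-1/(p-1)}|x|^{p'}$ solves $\Delta_pP=1$.

\begin{theorem}\label{T3}
Let $\max\{0,2-p'\}<\alpha\le1$. There are $\delta,c>0$, depending only on $n,p,\alpha$, with the following property. Suppose that
\begin{equation}\label{eqU}
\dv A_g(DU)=h
\end{equation}
in $B_2$, and that
$$
\|g-I\|_{C^{0,\alpha}(B_2)}+\|h-1\|_{C^{0,\alpha}(B_2)}+\|U-P\|_{L^\infty(B_2)}\le\delta .
$$
Then $U$ has exactly one critical point $x_0$ in $B_1$, and
\begin{equation}\label{growth}
U(x)-U(x_0)\ge c|x-x_0|^{\max\{2,p'\}}\quad\text{in }B_{1/2}.
\end{equation}
\end{theorem}

\subsection{Strategy of the proof}\label{S3.2}

By (R), $U\to P$ in $C^1(B_{3/2})$ as $\delta\to0$. So $U$ has a critical point in $B_1$, and all such points are close to $0$. It suffices to prove \eqref{growth} for each of them, since two different points cannot both satisfy it.

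Fix a critical point. We make an affine change of variables close to the identity, subtract a constant from $U$, and multiply it by a constant close to $1$, so that
$$
x_0=0,\quad U(0)=0,\quad DU(0)=0,\quad g(0)=I,\quad h(0)=1 .
$$
The function $U_r(x)=r^{-p'}U(rx)$ solves \eqref{eqU} with coefficients $g(rx)$, $h(rx)$. Replacing $U$ by $U_{1/8}$, we may assume that the hypotheses hold in $B_8$, with a new small $\delta$. Then for $r\le1$,
\begin{equation}\label{coef}
\|g(r\cdot)-I\|_{C^{0,\alpha}(B_8)}+\|h(r\cdot)-1\|_{L^\infty(B_8)}\le C\delta r^\alpha .
\end{equation}
We have to show that $U\ge c|x|^{\max\{2,p'\}}$ in $B_8$.

As in Caffarelli's perturbation method \cite{Ca}, we compare $U_r$ at each scale with a solution of an equation with constant coefficients. The linearized equation at $P$ is
\begin{equation}\label{linP}
\dv(D^2F_0(DP)D\phi)=0 .
\end{equation}
If $Y_m$ is a spherical harmonic of degree $m$, then $|x|^\beta Y_m$ solves \eqref{linP} away from $0$ exactly when
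\begin{equation}\label{beta}
(p-1)\beta(\beta+n-p')=m(m+n-2).
\end{equation}
For $m\ge1$ there is one negative root and one positive root $\beta_m$, increasing in $m$, and $\beta_1=p'-1$. At $\beta=p'$ the left side equals $pn$, while for $m=2$ the right side equals $2n$. So $\beta_2>p'$ if and only if $p<2$.

For $p<2$ we can therefore show that $U_r$ stays close to $P$. For $p>2$ the profile $P$ is linearly unstable under blow-up, and we propagate instead a lower bound for the Hessian of the comparison solutions. The same dichotomy was found in \cite{DS} for $\det D^2G=|\xi|^a$ in the plane. When $n=2$ the two problems are related: if $V$ is a strictly convex solution of $\Delta_pV=1$ with Legendre transform $V^*$, then $G=V^*-F_0$ satisfies $\det D^2G=(p-1)|\xi|^{2p-4}$ wherever it is smooth. We do not use this relation.

\subsection{An approximation lemma}

We compare with solutions of
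\begin{equation}\label{eqV}
\dv DF_s(DV)=1 .
\end{equation}
It is important that the error below is almost linear in $\tau$, although the equation is degenerate.

\begin{lemma}\label{L3.1}
Let $U$ solve \eqref{eqU} in $B_8$, with $|U|\le M$ and $\|g-I\|_{C^{0,\alpha}}+\|h-1\|_{L^\infty}\le\tau$, where $\tau>0$ is small. Let $s=\tau$ if $p>2$ and $s=0$ if $p<2$. Let $V$ solve \eqref{eqV} in $B_7$ with $V=U$ on $\partial B_7$. Then
$$
\|V\|_{C^{1,\gamma}(\overline B_7)}\le C,\qquad\|U-V\|_{L^\infty(B_7)}\le C\tau|\log\tau|,
$$
where $C$ and $\gamma$ depend only on $n,p,\alpha,M$.
\end{lemma}

\begin{proof}
Comparison with a radial solution bounds $V$, and (R) gives the first estimate. Put $\omega=(s+|DU|+|DV|)^{p-2}$. The gradients are bounded, so $\omega\le C$ if $p>2$ and $\omega\ge c$ if $p<2$. For $p>2$ we also have $|DF_s(\xi)-DF_0(\xi)|\le Cs(s+|\xi|)^{p-2}$. In both cases
$$
|DF_s(DU)-A_g(DU)|\le C\tau\omega^{1/2},\qquad|DF_s(DV)|\le C\omega^{1/2}.
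$$
For $t\ge0$ let $\phi=(V-U-t)_+$, $m(t)=\int\phi$ and $J=\int\omega^{1/2}|D\phi|$. Testing \eqref{eqV} with $\phi$ gives $m(t)\le CJ$. Testing the difference of the two equations and using \eqref{mon} gives
$$\int\omega|D\phi|^2\le C\tau J+C\tau m(t)\le C\tau J.$$
By the Cauchy--Schwarz inequality, $J\le C\tau|\{\phi>0\}|$. Thus $m\le-C\tau m'$, and $m(t)\le Ce^{-t/(C\tau)}$.

Since $V-U$ is Lipschitz, $(\sup(V-U)-t)_+^{n+1}\le Cm(t)$. Taking for $t$ a large multiple of $\tau|\log\tau|$, we bound $V-U$ from above. The same argument applies to $U-V$.
\end{proof}

\subsection{The case $p<2$}

\begin{lemma}\label{L3.2}
There is $C_1=C_1(n,p)$ with the following property. Let $0<\rho<\frac1{18}$, and let $\eta>0$ be small in terms of $\rho$. If $\Delta_pV=1$ and $|V-P|\le\eta$ in $B_1$, then
$$
|V-a-P(\cdot-z)|\le C_1\eta\rho^{\beta_2}\quad\text{in }B_{9\rho}
$$
for some $a\in\R$, $z\in\R^n$ with $|a|+|z|\le C_1\eta$.
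\end{lemma}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any sequence with $\eta\to0$. By (R), $V\to P$ in $C^1_{\rm loc}$. On compact subsets of $B_1\setminus\{0\}$, the functions $(V-P)/\eta$ solve uniformly elliptic linear equations with H\"older coefficients. A subsequence converges there in $C^1$ to a solution $\phi$ of \eqref{linP} with $|\phi|\le1$.

The fields $DF_0(DV)$ and $DF_0(DP)$ have the same flux through each sphere $\partial B_r$. Hence $\int_{\partial B_r}\phi_r=0$, and the spherical mean of $\phi$ is a constant $\bar a$. In the modes $m\ge1$ the negative root of \eqref{beta} is excluded, because $\phi$ is bounded. By Parseval's identity and interior estimates on annuli,
$$
|\phi-\bar a+b\cdot DP|\le C|x|^{\beta_2}\quad\text{in }B_{1/2},\qquad|\bar a|+|b|\le C,
$$
with $C=C(n,p)$. Therefore $|V-\eta\bar a-P(\cdot-\eta b)|\le\eta(C\rho^{\beta_2}+o(1))$ on $\partial B_{9\rho}$. The comparison principle extends this to $B_{9\rho}$.
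\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} for $p<2$]
Fix $0<\kappa<\min\{\beta_2-p',\alpha/2\}$, then $\rho<\frac1{18}$ with $4C_1\rho^{\beta_2-p'}\le\rho^\kappa$. Then choose $\eta_0$ small, and finally $\delta$. Put $\eta_j=\eta_0\rho^{j\kappa}$ and $U^j=U_{\rho^j}$. By \eqref{coef}, the coefficients of the equation for $U^j$ satisfy the hypothesis of Lemma \ref{L3.1} with $\tau=\eta_j^2$. We claim that
\begin{equation}\label{ind1}
|U^j-a_j-P(\cdot-z_j)|\le\eta_j\ \text{ in }B_8,\qquad|a_j|+|z_j|\le1,
\end{equation}
for suitable $a_j,z_j$. This holds for $j=0$.

Assume \eqref{ind1} for some $j$. Since $U^j(0)=0$ and $DU^j(0)=0$, (R) and interpolation give $|a_j|+|z_j|\le C\eta_j^c$. Let $V$ be given by Lemma \ref{L3.1}. Apply Lemma \ref{L3.2} to $V(\cdot+z_j)-a_j$ with $\eta=2\eta_j$, and note that $B_{8\rho}\subset B_{9\rho}(z_j)$. After rescaling we obtain \eqref{ind1} for $j+1$, because the error is at most
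$$
2C_1\eta_j\rho^{\beta_2-p'}+C\rho^{-p'}\eta_j^2|\log\eta_j|\le\eta_{j+1}.
$$

It follows that $|U^j-P|\le C\eta_0^c\le P/2$ in $B_8\setminus B_{8\rho}$ for every $j$. Hence $U\ge P/2$ in $B_8$.
\end{proof}

\subsection{A convexity lemma}

Let now $p>2$. Fix $\theta>0$ such that
\begin{equation}\label{theta}
1+\theta<p/2,\qquad(1+\theta)(2-p')\le\alpha .
\end{equation}
The next lemma is the main step. It shows that uniform convexity passes from a solution to a nearby solution with almost no loss.

\begin{lemma}\label{L3.3}
Given $M$ and $\gamma$, the following holds for all small $\mu>0$. Let $V$ solve \eqref{eqV} in $B_7$ with $s=\mu^{1+\theta}$, and let $\Gamma$ solve \eqref{eqV} in $B_7$ with some parameter $s'\in[0,1]$. Assume that both have norm at most $M$ in $C^{1,\gamma}(\overline B_7)$, that $\Gamma-\frac\mu2|x|^2$ is convex, and that $|V-\Gamma|\le\mu^{1+\theta/2}$. Then
$$
D^2V\ge\mu\big(1-2|\log\mu|^{-p/2}\big)I\quad\text{in }B_1 .
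$$
\end{lemma}

\begin{proof}
We may assume $\gamma\le\frac1{p-1}$. Write
$$
F=F_s,\qquad T=(s^2+|DV|^2)^{1/2},\qquad t=1/|\log\mu| .
$$
At $\xi=DV$ the eigenvalues of $D^2F$ are comparable to $T^{p-2}$, and $|D^mF|\le C_mT^{p-m}$. Note that every positive power of $\mu$ is smaller than every power of $t$ when $\mu$ is small.

\smallskip
\emph{Step 1. The region where the gradient is not small.}
Let $x\in B_{13/2}$, $T_0=T(x)$ and $r=cT_0^{1/\gamma}$. In $B_r(x)$ we have $T_0/2\le T\le2T_0$. The function $(V(x+ry)-V(x))/(rT_0)$ is bounded in $C^{1,\gamma}(B_1)$. It solves a uniformly elliptic equation of the form \eqref{eqV}, with constant right side $rT_0^{1-p}\le C$. Schauder estimates give
\begin{equation}\label{Dm}
|D^mV|\le C_mT^{-m/\gamma}\quad\text{in }B_{13/2}.
\end{equation}
In the same way $|D^m\Gamma|\le C_m|D\Gamma|^{-m/\gamma}$.

By interpolation $|DV-D\Gamma|\le\mu^c$. So if $x\in B_6$ and $|DV(x)|\ge t/2$, both gradients exceed $t/4$ in the ball of radius $ct^{1/\gamma}$ about $x$. Interpolating between $C^0$ and $C^m$ in this ball, we get
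$$|D^2(V-\Gamma)(x)|\le C_mt^{-C_m}\mu^{(1+\theta/2)(1-2/m)}.$$
For a fixed large $m$ this is at most $\mu^{1+\theta/4}$. Hence
\begin{equation}\label{out}
D^2V\ge\tilde\mu I\quad\text{in }B_6\cap\{|DV|\ge t/2\},\qquad\tilde\mu=\mu(1-\mu^{\theta/4}).
\end{equation}

\smallskip
\emph{Step 2. We show that $D^2V\ge-\mu I$ in $\overline B_2$.}
As in \cite{ALL}, consider the convex envelope $\hat V$ of $V$ on $\overline B_7$. For $x\in B_5$ there is a convex combination $x=\sum\lambda_i\hat x_i$, with $\lambda_i>0$, such that $\hat V(x)=\sum\lambda_iV(\hat x_i)$. A supporting affine function $\ell$ of $\hat V$ at $x$ satisfies $\ell\le V$, with equality at each $\hat x_i$. At the midpoint $z$ of $\hat x_i$ and $\hat x_j$,
$$
V(z)\ge\tfrac12\big(V(\hat x_i)+V(\hat x_j)\big)\ge V(z)+\tfrac\mu8|\hat x_i-\hat x_j|^2-2\mu^{1+\theta/2},
$$
by the uniform convexity of $\Gamma$. Thus $|\hat x_i-x|\le4\mu^{\theta/4}$. In particular the $\hat x_i$ are interior points, and $DV(\hat x_i)=D\ell$ for all $i$.

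The smooth function $y\mapsto\sum\lambda_iV(\hat x_i+y-x)$ touches $\hat V$ from above at $x$. Hence $\hat V\in C^{1,1}(B_5)$, $D\hat V(x)=D\ell$, and $D^2\hat V(x)\le\sum\lambda_iD^2V(\hat x_i)$ for almost every $x$. Since the gradients agree, it follows that
\begin{equation}\label{super}
\dv DF(D\hat V)\le1\quad\text{in }B_5 .
\end{equation}

The oscillation of $DV$ in the ball of radius $4\mu^{\theta/4}$ about $x$ is less than $t/2$. If $|DV(x)|\ge t$, then $V$ is convex in this ball by \eqref{out}, and so $\hat V(x)=V(x)$. Therefore, with $\phi=V-\hat V\ge0$,
$$
|DV|\le t\quad\text{and}\quad|D\hat V|\le2t\qquad\text{in }B_5\cap\{\phi>0\}.
$$

Let $\zeta\in C_c^1(B_5)$ and $\omega=(s+|DV|+|D\hat V|)^{p-2}$. By \eqref{eqV}, \eqref{super} and \eqref{mon}, we have $\int\omega\zeta^2|D\phi|^2\le C\int\omega\phi^2|D\zeta|^2$. Testing \eqref{eqV} with $(\phi\zeta)^2$, we then obtain
$$
\int(\phi\zeta)^2\le4\int|DF(DV)|^2|D(\phi\zeta)|^2\le Ct^p\int\omega|D(\phi\zeta)|^2\le Ct^{2p-2}\int\phi^2|D\zeta|^2 .
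$$
So $\int_{B_r}\phi^2$ is at least halved whenever $r$ decreases by $Ct^{p-1}$. This gives
$$\int_{B_4}\phi^2\le C\exp(-c|\log\mu|^{p-1}).$$
Since $p-1>1$ and $\phi$ is Lipschitz, $\phi=O(\mu^N)$ in $B_3$ for every $N$.

The second differences of $V$ centred at $x$ are at least $-2\phi(x)$, because $\hat V$ is convex. By \eqref{Dm}, $|D^3V|\le Cs^{-3/\gamma}$. Taking differences with step $\mu^{N/3}$, for $N$ large, we conclude that $D^2V\ge-\mu I$ in $\overline B_2$. Together with the equation $F_{ab}V_{ab}=1$, this implies
\begin{equation}\label{hess}
cT^{2-p}\le|D^2V|\le CT^{2-p}\quad\text{in }\overline B_2 .
\end{equation}

\smallskip
\emph{Step 3. The region where the gradient is small.}
We use a computation of the kind found in constant rank theorems \cite{CF,KL}. Let $\lambda(x)$ be the least eigenvalue of $D^2V(x)$, and let $x_*\in B_1$. By \eqref{out} we may assume $T(x_*)<t$. On $\mathcal O=B_1(x_*)\cap\{T<t\}$ consider
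$$
G=\lambda+2\mu|x-x_*|^2-\mu T^{p/2}.
$$
By Steps 1 and 2, $G\ge\tilde\mu-\mu t^{p/2}$ on $\partial\mathcal O$. We claim the same in $\mathcal O$. This proves the lemma, as $\lambda(x_*)\ge G(x_*)$.

If the claim fails, $G$ has a smaller minimum at some $\bar x\in\mathcal O$, and then $|\lambda(\bar x)|\le\mu$. Put
$$
\psi=G(\bar x)-2\mu|x-x_*|^2+\mu T^{p/2},\qquad\mathcal N=D^2V-\psi I .
$$
Then $\mathcal N\ge0$ near $\bar x$, and we may assume $\mathcal N(\bar x)e_1=0$. Let
$$L=F_{ab}\partial_{ab}+F_{abi}V_{ab}\partial_i$$
be the linearized operator, so that $LV_i=0$. We estimate $L\psi$ at $\bar x$ in two ways.

For any constant matrix $K$, the function $\mathcal N X\cdot X$ with $X=e_1+K(x-\bar x)$ has a zero minimum at $\bar x$. Hence $V_{11i}=\psi_i$ at $\bar x$, and
$$
F_{ab}\,\partial_{ab}\mathcal N_{11}+4F_{ab}K_{ib}\,\partial_a\mathcal N_{1i}+2F_{ab}\mathcal N_{ij}K_{ia}K_{jb}\ge0 .
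$$
Choose $K$ so that $2F_{ab}K_{ib}=\lambda F_{1ia}$. Then $|K|\le C\mu/T$, and \eqref{hess} gives
$$
F_{ab}V_{11ab}+2\lambda F_{1ab}V_{1ab}\ge F_{ab}\psi_{ab}+2\lambda F_{11a}\psi_a-C\mu^2T^{-2}.
$$
On the other hand, differentiating $F_{ab}V_{ab}=1$ twice in $x_1$ and using $V_{1i}=\lambda\delta_{1i}$, we find
$$
F_{ab}V_{11ab}+2\lambda F_{1ab}V_{1ab}+F_{abi}V_{ab}\psi_i+\lambda^2F_{11ab}V_{ab}=0 .
$$
By \eqref{hess}, $|D\psi|\le C\mu T^{1-p/2}$. The last two formulas therefore give
\begin{equation}\label{up}
L\psi\le C\mu^2T^{-2}+C\mu T^{p-3}|D\psi|\le C\mu^2T^{-2}\le C\mu T^{-1-\theta}.
\end{equation}
In the last inequality we used $\mu=s^{1/(1+\theta)}\le T^{1-\theta}$.

Next, $T^{p/2}=\Theta(DV)$ with $\Theta(\xi)=(s^2+|\xi|^2)^{p/4}$. Since $p>2$, we have $D^2\Theta\ge cT^{p/2-2}I$. By \eqref{hess},
$$
L(T^{p/2})=\Theta_{ij}F_{ab}V_{ia}V_{jb}\ge cT^{-p/2},\qquad\big|L|x-x_*|^2\big|\le CT^{-1}.
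$$
So $L\psi\ge c\mu T^{-p/2}-C\mu T^{-1}$. Since $p/2>1+\theta$ and $T<t$, this contradicts \eqref{up} for small $\mu$.
\end{proof}

\subsection{The case $p>2$}

\begin{proof}[Proof of Theorem \ref{T3} for $p>2$]
Choose $\mu_0$ small, and then $\delta$. Put $U^j=U_{8^{-j}}$ and
$$
\mu_{j+1}=8^{p'-2}\mu_j\big(1-2|\log\mu_j|^{-p/2}\big).
$$
Then $|\log\mu_j|\ge|\log\mu_0|+cj$. Since $p/2>1$, the losses are summable, and
\begin{equation}\label{muj}
\tfrac12\mu_0\le8^{j(2-p')}\mu_j\le\mu_0 .
\end{equation}
By \eqref{coef} and \eqref{theta}, the coefficients of the equation for $U^j$ satisfy the hypothesis of Lemma \ref{L3.1} with $\tau_j=\mu_j^{1+\theta}$.

We claim that for each $j$ there is a solution $\Gamma_j$ of \eqref{eqV} in $B_8$, with some parameter in $[0,1]$, such that in $B_8$
\begin{equation}\label{ind2}
\Gamma_j-\tfrac{\mu_j}2|x|^2\ \text{is convex},\qquad|U^j-\Gamma_j|\le\tfrac12\mu_j^{1+\theta/2},\qquad|U^j|\le M_0 .
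\end{equation}
Here $M_0=M_0(n,p)$ is large. For $j=0$ take $\Gamma_0=P$, which is uniformly convex in $B_8$ because $p'<2$.

Assume \eqref{ind2} for some $j$, and let $V$ be given by Lemma \ref{L3.1}. Then $|U^j-V|\le C\mu_j^{1+\theta}|\log\mu_j|$, and Lemma \ref{L3.3} applies to $V$ and $\Gamma_j$. The function $\Gamma_{j+1}(x)=8^{p'}V(x/8)$ solves \eqref{eqV} with parameter $8^{p'-1}\tau_j$, and it has the first two properties in \eqref{ind2}.

For the third, note that $V$ is convex in $B_1$. By the equation, $DF_s(DV)$ is then Lipschitz in $B_1$ with a constant depending only on $n,p$. Since $DU^j(0)=0$, interpolation gives $|DV(0)|\le1$. So $|DV|\le C(n,p)$ in $B_1$. As $U^j(0)=0$, this bounds $U^{j+1}$ by a constant independent of $M_0$, and the claim follows.

For $\frac12\le|y|\le4$, \eqref{ind2} and $U^j(0)=0$ give
$$U^j(2y)-2U^j(y)\ge\mu_j|y|^2-2\mu_j^{1+\theta/2}\ge\tfrac12\mu_j|y|^2.$$
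By \eqref{muj}, $U(2x)-2U(x)\ge\frac14\mu_0|x|^2$ for all $|x|<4$. Since $DU(0)=0$, we conclude that in $B_8$
$$
U(x)=\sum_{i\ge0}2^i\big[U(2^{-i}x)-2U(2^{-i-1}x)\big]\ge\frac{\mu_0}{16}|x|^2 .
$$
This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Near a peak, $v$ solves \eqref{refl}, with $g=I$ for an interior peak. By (R), $v\to w$ in $C^1_{\rm loc}$ as $\delta\to0$. Let $a=f(w(0))>0$ and
$$
U(x)=a^{-1/(p-1)}r^{-p'}\big(w(0)-v(rx)\big).
$$
Then $U$ solves \eqref{eqU} with the metric $g(rx)$ and $h=a^{-1}(\sqrt g\,f(v))(rx)$. Choose first $r$ and then $\delta$ small. By \eqref{w0}, Theorem \ref{T3} applies with $\alpha=1$. So $v$ has exactly one critical point in $B_r$, and it is a strict local maximum. At a boundary peak $v$ is even in $y_n$, so this unique point lies on $\{y_n=0\}$. The growth estimate follows from \eqref{growth}, the convergence to $w$, and $w'<0$.

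Fix $R_0$ so that $v<1$ in $\{d\ge R_0\}$ for small $\delta$. There is no critical point in $B_{2R_0}\setminus B_r$, because $w'<0$. Finally, suppose $v$ has a local maximum at a point $\bar y$ with $v(\bar y)<1$. We reflect if $\bar y$ is on the boundary. Near $\bar y$ we have $f(v)<0$, so $v(\bar y)-v$ is a nonnegative supersolution vanishing at $\bar y$. By (H), $v$ is constant near $\bar y$, which contradicts $f(v)<0$. \qed

\section{The Liapunov--Schmidt reduction}\label{S4}

\subsection{Nondegeneracy of the ground state}

Let $\mathcal X$ be the space of functions $\phi\in H^1_{\rm loc}(\R^n\setminus\{0\})$ with
$$
\|\phi\|_{\mathcal X}^2=\int_{\R^n}\big(|Dw|^{p-2}|D\phi|^2+w^{p-2}\phi^2\big)<\infty .
$$
The linearization of \eqref{GS} is the bounded symmetric form on $\mathcal X$ given by
$$
\B(\phi,\zeta)=\int_{\R^n}\big(D^2F_0(Dw)D\phi\cdot D\zeta-f'(w)\phi\zeta\big).
$$

Let $\mathcal D$ be the set of functions in $C_c^\infty(\R^n)$ which are constant near $0$. It is dense in $\mathcal X$. Indeed, we can cut off at infinity, since $|Dw|$ is comparable to $w$ there. Near $0$ we interpolate, across $B_{2\rho}\setminus B_\rho$, between $\phi$ and its mean over this annulus. By the Poincar\'e inequality on the annulus, the error tends to $0$ with $\rho$. We then mollify.

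\begin{theorem}\label{T4}
The kernel of $\B$ in $\mathcal X$ is spanned by $\partial_1w,\dots,\partial_nw$.
\end{theorem}

\begin{proof}
By Lemma \ref{L2.1}, the functions $\partial_iw$, $w$ and $y\cdot Dw$ belong to $\mathcal X$. Differentiate the weak equations satisfied by $w(\cdot+b)$, $\tau w$ and $w(\tau\,\cdot)$ with respect to the parameter. For $\zeta\in\mathcal D$, and hence for $\zeta\in\mathcal X$, we get
\begin{equation}\label{ids}
\begin{gathered}
\B(\partial_iw,\zeta)=0,\qquad\B(w,\zeta)=(p-q)\int w^{q-1}\zeta,\\
\B(y\cdot Dw,\zeta)=p\int f(w)\zeta .
\end{gathered}
\end{equation}
For $\zeta\in\mathcal D$ the function $\tau\mapsto\J(w+\tau\zeta)$ is smooth near $0$, and has a minimum at $0$. By density,
\begin{equation}\label{pos}
\B(\zeta,\zeta)\ge0\quad\text{on }\mathcal X_0=\Big\{\zeta\in\mathcal X:\int w^{q-1}\zeta=0\Big\}.
\end{equation}
For an $L^2$-normalized spherical harmonic $Y$ of degree $m$, $\B(\varphi Y,\varphi Y)$ equals
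$$
\int_0^\infty\Big[|w'|^{p-2}\Big((p-1)\varphi'^2+\frac{m(m+n-2)}{r^2}\varphi^2\Big)-f'(w)\varphi^2\Big]r^{n-1}dr .
$$
The modes decouple, so it suffices to consider kernel elements $\varphi(r)Y$. Then $\varphi$ solves a regular linear second order equation on $(0,\infty)$.

We use the following observation. If $\psi=\tilde\varphi(r)Y\in\mathcal X_0$ has bounded support and $\B(\psi,\psi)=0$, then $\psi=0$. Indeed, by \eqref{pos}, $\B(\psi,\zeta)$ is a constant multiple of $\int w^{q-1}\zeta$. Testing outside the support shows that the constant is $0$. Then $\tilde\varphi=0$ by uniqueness for the ordinary differential equation.

Let $m=0$ and $\varphi\not\equiv0$. By \eqref{ids}, $\varphi$ is orthogonal to $w^{p-1}(w^{q-p}-\tau)$ for every $\tau\in\R$. Since $w$ is strictly decreasing, $\varphi$ has at least two zeros $0<r_1<r_2$. The form $\B$ vanishes on the span of $\varphi\mathbf 1_{\{r<r_1\}}$ and $\varphi\mathbf 1_{\{r_1<r<r_2\}}$. This span meets $\mathcal X_0$ nontrivially, which contradicts the observation.

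Let $m=1$. Subtracting a multiple of $w'$, we may assume $\varphi(1)=0$. The observation applies to $\varphi Y\mathbf 1_{\{r<1\}}$, so $\varphi\equiv0$.

Let $m\ge2$ and $\varphi\not\equiv0$. The integral above is strictly larger than the same integral with $m=1$, which is nonnegative by \eqref{pos}. So $\varphi Y$ is not in the kernel.
\end{proof}

\subsection{A stability estimate}

Fix $k,l$, and consider points $x_i$ as in Definition \ref{D1}. For a metric $g$ on $\Om^\eps$ let
$$
E_g(v)=\int_{\Om^\eps}\Big(\frac1p|Dv|_g^p+\frac1p|v|^p-\frac1qv_+^q\Big)\sqrt g\,dy .
$$
Problem \eqref{NP} corresponds to $g=I$. Other metrics will be used in Section \ref{S5} to move the peaks.

Let $\Pi_i=\R^n$ for $i\le k$, and $\Pi_i=T_{x_i}\pom$ for $i>k$. Fix $0\le\chi\in C_c^\infty(1,2)$, $\chi\not\equiv0$. Let $Z$ be the function with values in $\Pi=\bigoplus\Pi_i$ defined by
$$
\cc\cdot Z(y)=\sum_i\chi(|y-y_i|)\,\cc_i\cdot(y-y_i),\qquad\cc\in\Pi .
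$$
The condition $\int vZ\,dy=0$ is a variant of the local mass centre condition in \cite{WZ}. We study the equation
\begin{equation}\label{proj}
E_g'(v)\zeta=\int_{\Om^\eps}(\cc\cdot Z+h)\zeta\,dy\quad\text{for all }\zeta\in W^{1,p}(\Om^\eps).
\end{equation}
Given two functions $v_1,v_2$, put $S_0=|v_1|+|v_2|$, $S_1=|Dv_1|+|Dv_2|$, and
$$
\|\zeta\|_*^2=\int_{\Om^\eps}\big(S_1^{p-2}|D\zeta|^2+S_0^{p-2}\zeta^2\big),
$$
with the convention $\infty\cdot0=0$. Note that $\|v_1-v_2\|_*$ is finite.

\begin{lemma}\label{L4.1}
There are $\delta_1,C>0$ with the following property. Let $R\ge1/\delta_1$. Let $(v_j,\cc^j,g_j,h_j)$, $j=1,2$, satisfy \eqref{proj}, with
$$
\|v_j-W\|_{L^\infty}+|\cc^j|\le\delta_1,\quad\|g_j-I\|_{C^1}\le\delta_1,\quad\|h_j\|_{L^\infty}+\|h_j\|_{L^1}\le\delta_1 .
$$
Then, with $\Xi^2=\int|g_1-g_2|^2(S_1^p+S_0^p)$,
\begin{equation}\label{stab}
\|v_1-v_2\|_*+|\cc^1-\cc^2|\le C\Big(\Xi+\|h_1-h_2\|_{L^1}^{1/2}+\Big|\int(v_1-v_2)Z\Big|\Big).
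\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\delta_1\to0$ for which the left side $N$ is positive and the bracket on the right is $o(N)$. Put $\phi=(v_1-v_2)/N$, and assume $(\cc^1-\cc^2)/N\to\bar\cc$. By the Cauchy--Schwarz inequality, $|E'_{g_1}(v_2)\zeta-E'_{g_2}(v_2)\zeta|\le C\,\Xi\|\zeta\|_*$. Hence
\begin{equation}\label{diff}
\big[E_{g_1}'(v_1)-E_{g_1}'(v_2)\big]\zeta=\int\big((\cc^1-\cc^2)\cdot Z+h_1-h_2\big)\zeta+o(N)\|\zeta\|_* .
\end{equation}
Observe that $\|h_1-h_2\|_{L^1}$ is both $o(N^2)$ and $o(N)$.

\smallskip
\emph{Step 1. The weak limit is zero.}
Near the peak $y_i$, both $v_j$ converge to $w$ in $C^1_{\rm loc}$ by (R). Since $\|\phi\|_*\le1$, a subsequence of $\phi$ converges weakly in $L^2_{\rm loc}$, and weakly in $H^1_{\rm loc}$ away from the origin. Call the limit $\bar\phi$, extended evenly if $y_i$ is a boundary peak. By lower semicontinuity, $\bar\phi\in\mathcal X$.

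For $\zeta\in\mathcal D$, $Dw$ does not vanish on the support of $D\zeta$. We can thus divide \eqref{diff} by $N$ and pass to the limit:
$$
\B(\bar\phi,\zeta)=\int\chi(|y|)(\bar\cc_i\cdot y)\,\zeta .
$$
By density this holds for all $\zeta\in\mathcal X$. Note that
\begin{equation}\label{nond}
\int\chi(|y|)(b\cdot y)(b\cdot Dw)<0\quad\text{for }b\ne0 .
\end{equation}
Taking $\zeta=\bar\cc_i\cdot Dw$ gives $\bar\cc_i=0$. By Theorem \ref{T4}, $\bar\phi=b\cdot Dw$, and $b\in\Pi_i$ by evenness. Since $\int\phi Z\to0$, \eqref{nond} gives $b=0$. Thus $\bar\cc=0$, $\bar\phi=0$, and $\|\phi\|_*\to1$.

\smallskip
\emph{Step 2. Strong convergence in $L^2_{\rm loc}$.}
Away from the origin this follows from Rellich's theorem. In a small ball $B_{2\rho}$ we have $Z=0$ and $\sqrt{g_1}f(v_1)+h_1\ge c>0$. Let $\psi$ be the product of $\phi$ with a cutoff function equal to $1$ in $B_\rho$ and supported in $B_{2\rho}$. Testing the equation for $v_1$ with $\psi^2$, we get
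$$
\int\psi^2\le C\int|Dv_1|^{2p-2}|D\psi|^2\le C\|\phi\|_*^2\sup_{B_{2\rho}}S_1^p+C_\rho\int_{B_{2\rho}\setminus B_\rho}\phi^2 .
$$
By \eqref{w0}, $\limsup\int_{B_\rho}\phi^2\le C\rho^{p'}$. As $\rho$ is arbitrary, $\phi\to0$ in $L^2(\{d<R_0\})$ for each fixed $R_0$.

\smallskip
\emph{Step 3. Conclusion.}
Take $\zeta=v_1-v_2$ in \eqref{diff} and divide by $N^2$. By \eqref{mon} and its scalar version,
$$
c\|\phi\|_*^2\le C\int S_0^{q-p}\,S_0^{p-2}\phi^2+o(1).
$$
For large $R_0$ the factor $S_0^{q-p}$ is small on $\{d\ge R_0\}$, and that part of the integral is absorbed by the left side. The rest tends to $0$ by Step 2. This contradicts $\|\phi\|_*\to1$.
\end{proof}

\subsection{The reduction}

We may take $\delta_1$ as small as we wish.

\begin{theorem}\label{T5}
If $R$ is large and $\|g-I\|_{C^1}$ is small, there is exactly one pair $(v,\cc)$ with $\|v-W\|_{L^\infty}+|\cc|\le\delta_1$ which solves \eqref{proj} with $h=0$ and satisfies $\int vZ=0$. It has the following properties.
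\begin{itemize}
\item[(a)] $\|v-W\|_{L^\infty}+|\cc|\to0$ as $R\to\infty$ and $\|g-I\|_{C^1}\to0$.
\item[(b)] For some fixed $\kappa,C>0$,
\begin{equation}\label{decay}
\int_{\Om^\eps}e^{\kappa d}(|Dv|^p+|v|^p)\le C .
\end{equation}
\item[(c)] If $\cc=0$, then $v$ is a positive critical point of $E_g$.
\end{itemize}
Conversely, for small $\eps$ every peak family is obtained in this way, with $g=I$ and $\cc=0$, after its peaks are moved by $o(\eps)$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{L4.1}. For $\sigma\in C(\overline{\Om^\eps})$, let $v=\mathcal K\sigma$ be the solution of
$$
-\dv A_g(Dv)+\sqrt g\,|v|^{p-2}v=\sigma
$$
with the natural boundary condition. By comparison with constants and (R), $\mathcal K$ is continuous and compact on $C(\overline{\Om^\eps})$. Moreover $\|\mathcal K\sigma\|_{C^{1,\gamma}}$ is bounded in terms of $\|\sigma\|_{L^\infty}$, uniformly in $\eps$.

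If $\sigma$ is bounded and $|\sigma|\le\frac12|v|^{p-1}+Ce^{-cd}$, then testing with $e^{\kappa d}v$ for small $\kappa$ gives \eqref{decay}. By the gradient bound, $v$ then also decays exponentially in $d$ pointwise. This proves (b), since $\delta_1$ is small.

Let $\sigma_0=W^{q-1}$ and $v_0=\mathcal K\sigma_0\ge0$. The decay estimates apply to $v_0$. Near a peak, any limit of $v_0$ is, after reflection if necessary, a $W^{1,p}(\R^n)$ solution of $-\Delta_pv+|v|^{p-2}v=w^{q-1}$. By monotonicity it equals $w$. Hence, in the limit considered in (a), $\|v_0-W\|_{L^\infty}\to0$ and
$$
h_0:=\sigma_0-\sqrt g\,v_0^{q-1}\to0\ \text{ in }L^1\cap L^\infty,\qquad b_0:=\int v_0Z\to0 .
$$

On $C(\overline{\Om^\eps})\times\Pi$ define
$$
\mathcal F(\sigma,\cc)=\Big(\sigma-\sqrt g\,(\mathcal K\sigma)_+^{q-1}-\cc\cdot Z,\ \int(\mathcal K\sigma)Z\Big).
$$
This is a compact perturbation of the identity. The relation $\mathcal F(\sigma,\cc)=(h,b)$ means that $v=\mathcal K\sigma$ solves \eqref{proj} and $\int vZ=b$. Let $\mathcal U$ be the bounded open set on which
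$$\|v-W\|_{L^\infty}+|\cc|<\delta_1,\qquad\|h\|_{L^\infty}+\|h\|_{L^1}<\delta_1.$$
By Lemma \ref{L4.1}, $\mathcal F$ is injective on $\mathcal U$. By Schauder's theorem on invariance of domain \cite{De}, $\mathcal F(\mathcal U)$ is open.

The set of $\tau\in[0,1]$ with $\tau(h_0,b_0)\in\mathcal F(\mathcal U)$ is therefore open, and it contains $1$. For such $\tau$, compare the corresponding pair $(v,\cc)$ with $(v_0,0)$. Lemma \ref{L4.1} gives $\|v-v_0\|_*+|\cc|=o(1)$, uniformly in $\tau$. Since $\int|v-v_0|^{\max\{p,2\}}\le C\|v-v_0\|_*^2$ and the gradients are bounded,
$$
\|v-W\|_{L^\infty}+|\cc|=o(1).
$$
So these pairs stay away from $\partial\mathcal U$, and by compactness the set of $\tau$ is closed. It contains $\tau=0$, which proves existence and (a). For (c), test with the negative part of $v$ and use (H), with a reflection at boundary points.

For the converse, displace each $y_i$ by a small vector $b_i\in\Pi_i$, along the boundary if $i>k$. Form $\int vZ$ for the displaced points, using continuous orthonormal frames to identify the tangent planes. As $\eps\to0$, this function of $b$ converges uniformly to the map with components $\int_{\R^n}w(y+b_i)\chi(|y|)\,y\,dy$, multiplied by $\frac12$ if $i>k$. By \eqref{nond}, the limit has a nondegenerate zero at $b=0$. By Brouwer degree, $\int vZ=0$ for some $b=o(1)$.
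\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

We keep the points $y_j=Q_j/\eps$ fixed and move the peaks by changing the metric. For small $t=(t_1,\dots,t_l)\in\Pi=\bigoplus T_{Q_j}\pom$, put
$$
Q_j(t)=\exp_{Q_j}t_j\in\pom,\qquad\mathcal H(t)=\sum_jH(Q_j(t)).
$$
There is a smooth family of diffeomorphisms $\Psi_t$ of $\bom$ such that
$$
\Psi_0={\rm id},\qquad\Psi_t(Q_j)=Q_j(t),\qquad D\Psi_t(Q_j)\ \text{is orthogonal}.
$$
Near $Q_j$, take the map which identifies Fermi coordinates at $Q_j$ with Fermi coordinates at $Q_j(t)$. Then join it to the identity by a cutoff function in a half space chart.

Let $g_t(y)=(D\Psi_t^TD\Psi_t)(\eps y)$. Since $g_t(y_j)=I$ for every $t$,
\begin{equation}\label{gt}
\|g_t-I\|_{C^1}\le C|t|,\qquad|g_t-I|+|\partial_tg_t|+|\partial_t^2g_t|\le C\eps\,d(y).
\end{equation}
A function $u$ solves \eqref{NP} if and only if $u(\Psi_t(\eps y))$ is a positive critical point of $E_{g_t}$. For small $\eps$ and $t$, let $(v_t,\cc_t)$ be given by Theorem \ref{T5} with $g=g_t$. Define
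$$
\G(t,v)=\eps^{-1}\partial_tE_{g_t}(v),\qquad\G_\eps(t)=\G(t,v_t),
$$
where the derivative is taken with $v$ fixed. The proof has four steps.

\smallskip
\emph{Step 1. We show that $\cc_t=0$ if and only if $\G_\eps(t)=0$.}
Fix $\eps$ and $t$. For small $\tau\in\Pi$ let $v^\tau(y)=v_t\big(\eps^{-1}\Psi_{t+\tau}^{-1}\Psi_t(\eps y)\big)$. A change of variables gives $E_{g_t}(v^\tau)=E_{g_{t+\tau}}(v_t)$. Since $v_t\in C^1$,
$$
v^\tau-v_t=-\eps^{-1}Y_\tau(\eps y)\cdot Dv_t+o(|\tau|)
$$
uniformly in $y$, where $Y_\tau=(D\Psi_t)^{-1}(\tau\cdot\partial_t\Psi_t)$. The gradient term in $E_{g_t}$ is convex, so
$$
E_{g_t}(v^\tau)-E_{g_t}(v_t)\ge E_{g_t}'(v_t)(v^\tau-v_t)+o(|\tau|).
$$
We evaluate the right side by \eqref{proj} and compare the terms linear in $\tau$. As $\tau$ can be replaced by $-\tau$, they are equal:
$$
\eps^2\,\G_\eps(t)\cdot\tau=-\int(\cc_t\cdot Z)\,Y_\tau(\eps y)\cdot Dv_t\,dy .
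$$
As $\eps,t\to0$ we have $Y_\tau(\eps y)\to\tau_j$ and $Dv_t\to Dw$ near $y_j$. By \eqref{nond}, the bilinear form $(\cc,\tau)\mapsto\int(\cc\cdot Z)\,Y_\tau\cdot Dv_t$ is nondegenerate for small $\eps,t$. This proves the assertion.

\smallskip
\emph{Step 2. Expansion of the energy.}
Let $v$ be any family of functions which satisfies \eqref{decay} and converges to $w$ in $C^1_{\rm loc}$ near each $y_j$ as $\eps\to0$. We claim that
\begin{equation}\label{exp}
\eps^{-1}\big(E_{g_t}(v)-E_I(v)\big)\to-\kappa_0\big(\mathcal H(t)-\mathcal H(0)\big)
\end{equation}
in $C^2$, as functions of $t$ near $0$.

Take the origin at $Q_j$, with inner normal $e_n$. Let $O=D\Psi_t(Q_j)$ and $X(y)=\frac12O^TD^2\Psi_t(Q_j)[y,y]$. Then $\eps^{-1}(g_t-I)\to DX+DX^T$ locally uniformly, together with its derivatives in $t$. By \eqref{gt} and \eqref{decay}, the contribution of $\{d>R_0\}$ to the left side of \eqref{exp} and to its first two derivatives is uniformly small for large $R_0$. So the left side converges in $C^2$ to the sum over $j$ of
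$$
\int_{\R^n_+}\Sigma_{ab}\,\partial_aX_b\,dy,\qquad\Sigma_{ab}=e\,\delta_{ab}-|Dw|^{p-2}w_aw_b .
$$
The tensor $\Sigma$ is continuous and divergence free, and $w_n=0$ on $\{y_n=0\}$. So this integral equals $-\int_{\R^{n-1}}e\,X_n(y',0)\,dy'$.

Since $\Psi_t$ preserves $\pom$, the quadratic form $2X_n(y',0)$ is the second fundamental form at $Q_j(t)$, pulled back by $O$, minus that at $Q_j$. Averaging over the directions of $y'$ and using \eqref{kappa}, we obtain \eqref{exp}.

\smallskip
\emph{Step 3. The reduced equation.}
By Lemma \ref{L4.1}, \eqref{gt} and \eqref{decay},
$$
\|v_t-v_{t'}\|_*\le C\eps|t-t'|,
$$
where the norm is formed with $v_t$ and $v_{t'}$. By \eqref{gt}, the Cauchy--Schwarz inequality and \eqref{decay},
\begin{align*}
|\G(t,v_t)-\G(t,v_{t'})|&\le C\int d\,\big(S_1^{p-1}|D(v_t-v_{t'})|+S_0^{p-1}|v_t-v_{t'}|\big)\\
&\le C\|v_t-v_{t'}\|_*\le C\eps|t-t'| .
\end{align*}
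By Theorem \ref{T5} and (R), Step 2 applies to $v_{t'}$ as $\eps,t'\to0$. Hence, as $\eps,t,t'\to0$,
\begin{equation}\label{red}
\begin{split}
\G_\eps(t)&=-\kappa_0D\mathcal H(0)+o(1),\\
\G_\eps(t)-\G_\eps(t')&=-\kappa_0D^2\mathcal H(0)(t-t')+o(1)|t-t'| .
\end{split}
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
Let $u_\eps$ be a peak family with peaks $Q_j(t^*)$, where $t^*\to0$. For $t=t^*+\eps b$ with $b$ small, the function $u_\eps(\Psi_t(\eps y))$ converges near $y_j$ to $w(\cdot+b_j)$. As at the end of the proof of Theorem \ref{T5}, it is orthogonal to $Z$ for some $b=o(1)$. It then differs from $W$ by $o(1)$ uniformly. By uniqueness it equals $v_t$, and $\cc_t=0$. Thus $\G_\eps(t)=0$ for some $t\to0$. The first line of \eqref{red} gives $D\mathcal H(0)=0$, which is (i).

Suppose now that $D\mathcal H(0)=0$ and that $D^2\mathcal H(0)$ is invertible. By \eqref{red}, the map $t\mapsto t+(\kappa_0D^2\mathcal H(0))^{-1}\G_\eps(t)$ is a contraction of a fixed small ball, for all small $\eps$. So $\G_\eps$ has exactly one zero $t_\eps$ in this ball, and $t_\eps\to0$. By Step 1 and Theorem \ref{T5},
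$$
u_\eps(x)=v_{t_\eps}\big(\Psi_{t_\eps}^{-1}(x)/\eps\big)
$$
is a peak family with peaks $Q_j(t_\eps)$. By the preceding paragraph, any other such family coincides with it for small $\eps$. This proves (ii). \qed

\begin{proof}[Proof of Corollary \ref{C1}]
It suffices to argue along subsequences. By Lemma \ref{L2.2} and Theorem \ref{T1}, a least energy solution has a single local maximum point $z_\eps$, and $z_\eps\in\pom$.

For the limit of $H(z_\eps)$ we follow \cite{DF,LZ}. Let $Q\in\pom$. Cut off $u$ at a fixed small distance from $z_\eps$, and transplant it to $Q$ by identifying Fermi coordinates. Let $\tilde v$ be the rescaled result, and let $\tau>0$ maximize $E_I(\tau\tilde v)$. Then $\tau\to1$. By \eqref{decay} the cutoff costs an exponentially small error, and the computation in Step 2 gives
$$
E_I(\tau\tilde v)=E_I(\tau v)-\eps\kappa_0\big(H(Q)-H(z_\eps)\big)+o(\eps).
$$
The maximum of $E_I$ along a ray of nonnegative functions is an increasing function of $\I$. Hence $E_I(\tau v)\le E_I(v)\le E_I(\tau\tilde v)$, and $H(Q)\le H(z_\eps)+o(1)$. This proves (i).

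For $p<n$ the ground state is unique, so (ii) follows from (i) and Theorem \ref{T2}.

For (iii), Theorem \ref{T2} with $l=1$ gives $N$ different solutions. By \eqref{decay} and Lemma \ref{L2.2}, they satisfy $\I/\inf\I\to1$. If (iii) failed for every $\eta$, there would be further solutions with $\I/\inf\I\to1$ along a sequence $\eps\to0$. By Lemma \ref{L2.2}, a subsequence is a peak family whose peak converges. By Theorem \ref{T2}, it coincides with one of the $N$ families, a contradiction.
\end{proof}

\noindent{\bf Remarks.}
(i) The proof of Theorem \ref{T1} uses neither the minimality nor the nondegeneracy of $w$. Theorem \ref{T3} applies in the same way to any family of solutions that converges to a radial profile with $f(w(0))>0$, provided the rescaled coefficients converge in $C^{0,\alpha}$ with $\alpha>\max\{0,\frac{p-2}{p-1}\}$.

\smallskip\noindent
(ii) Theorem \ref{T5} also covers interior peaks, and boundary peaks which converge to a common point. In these cases the reduced equation $\cc=0$ involves the interaction of the exponential tails. We have not analysed it, and we make no uniqueness claim for such solutions.

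\begin{thebibliography}{99}

\bibitem{AP} A. Aftalion and F. Pacella, Morse index and uniqueness for positive solutions of radial $p$-Laplace equations, Trans. Amer. Math. Soc. 356 (2004), 4255--4272.

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{BMS} W. Borrelli, S. Mosconi and M. Squassina, Uniqueness of the critical point for solutions of some $p$-Laplace equations in the plane, arXiv:2201.12788.

\bibitem{BL} L. Brasco and E. Lindgren, Uniqueness of extremals for some sharp Poincar\'e--Sobolev constants, Trans. Amer. Math. Soc. 376 (2023), 3541--3584.

\bibitem{BZ} J. Brothers and W. Ziemer, Minimal rearrangements of Sobolev functions, J. Reine Angew. Math. 384 (1988), 153--179.

\bibitem{Ca} L. Caffarelli, Interior a priori estimates for solutions of fully nonlinear equations, Ann. of Math. 130 (1989), 189--213.

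\bibitem{CF} L. Caffarelli and A. Friedman, Convexity of solutions of semilinear elliptic equations, Duke Math. J. 52 (1985), 431--456.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{DaS} L. Damascelli and B. Sciunzi, Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, J. Differential Equations 206 (2004), 483--515.

\bibitem{DS} P. Daskalopoulos and O. Savin, On Monge--Amp\`ere equations with homogeneous right-hand sides, Comm. Pure Appl. Math. 62 (2009), 639--676.

\bibitem{De} K. Deimling, Nonlinear Functional Analysis, Springer, 1985.

\bibitem{DF} M. del Pino and P. Felmer, Spike-layered solutions of singularly perturbed elliptic problems in a degenerate setting, Indiana Univ. Math. J. 48 (1999), 883--898.

\bibitem{DB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, Nonlinear Anal. 7 (1983), 827--850.

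\bibitem{GMSW} M. Grossi, L. Montoro, B. Sciunzi and Z. Wang, An extension of Cabr\'e--Chanillo theorem to the $p$-Laplacian, arXiv:2511.01542.

\bibitem{GW} C. Gui and J. Wei, Multiple interior peak solutions for some singularly perturbed Neumann problems, J. Differential Equations 158 (1999), 1--27.

\bibitem{GWW} C. Gui, J. Wei and M. Winter, Multiple boundary peak solutions for some singularly perturbed Neumann problems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000), 47--82.

\bibitem{KL} N. Korevaar and J. Lewis, Convex solutions of certain elliptic equations have constant rank Hessians, Arch. Rational Mech. Anal. 97 (1987), 19--32.

\bibitem{LZ} Y. Li and C. Zhao, Locating the peaks of least-energy solutions to a quasilinear elliptic Neumann problem, J. Math. Anal. Appl. 336 (2007), 1368--1383.

\bibitem{Li} G. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.

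\bibitem{LNT} C.-S. Lin, W.-M. Ni and I. Takagi, Large amplitude stationary solutions to a chemotaxis system, J. Differential Equations 72 (1988), 1--27.

\bibitem{NT91} W.-M. Ni and I. Takagi, On the shape of least-energy solutions to a semilinear Neumann problem, Comm. Pure Appl. Math. 44 (1991), 819--851.

\bibitem{NT93} W.-M. Ni and I. Takagi, Locating the peaks of least-energy solutions to a semilinear Neumann problem, Duke Math. J. 70 (1993), 247--281.

\bibitem{PV} A. Pistoia and G. Vaira, Nondegeneracy of the bubble for the critical $p$-Laplace equation, arXiv:1903.11011.

\bibitem{ST} J. Serrin and M. Tang, Uniqueness of ground states for quasilinear elliptic equations, Indiana Univ. Math. J. 49 (2000), 897--923.

\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984), 126--150.

\bibitem{Tr} N. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967), 721--747.

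\bibitem{WZ} X.-J. Wang and X. Zhang, A new minimax principle and application to the $p$-Laplace equation, arXiv:2509.24268.

\bibitem{W97} J. Wei, On the boundary spike layer solutions to a singularly perturbed Neumann problem, J. Differential Equations 134 (1997), 104--133.

\bibitem{W01} J. Wei, Uniqueness and critical spectrum of boundary spike solutions, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 1457--1480.

\end{thebibliography}

\end{document}
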